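\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\curv}{curv}

\title{Classification of shifted cotangent bundles up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

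\begin{document}
\maketitle

\begin{abstract}
Campos showed that homotopy equivalent dg vector bundles have homotopy equivalent Poisson algebras of functions on their shifted cotangent bundles. We replace his sufficient condition by a necessary and sufficient one. The algebras of $E$ and $F$ are quasi-isomorphic over $\RR$ if and only if, up to a diffeomorphism of the bases, some chain map $E\oplus E^*\to F\oplus F^*$ is an isometry on the cohomology of every fibre. They then become isomorphic after adding contractible bundles. No boundedness is assumed, and the classification extends to all shifts and all symplectic dg vector bundles.

For non-positively graded bundles, we deduce that the quasi-isomorphism type of the Poisson algebra determines the manifold and the homotopy type of the bundle.
\end{abstract}

Let $E$ be a complex of vector bundles over a manifold $M$. The big bracket makes the functions $\cO_{T^*[1]E}$ on its shifted cotangent bundle into a dg Poisson algebra, whose Maurer--Cartan elements describe $L_\infty$ algebroids and related structures. The main theorem of Campos \cite{Campos} associates to a homotopy equivalence $E\simeq F$ over $M$ a $C^\infty(M)$-linear $\infty$-quasi-isomorphism $\cO_{T^*[1]E}\rightsquigarrow\cO_{T^*[1]F}$, compatible with the product and with a natural biweight.

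We determine exactly when two such algebras are equivalent. We allow arbitrary zigzags of quasi-isomorphisms of Poisson $\RR$-algebras, whose intermediate terms need not have a topology, a weight or a base manifold. Even so, every equivalence can be replaced by a very rigid one.

\begin{TheoremA}
For dg vector bundles $E\to M$ and $F\to M'$, possibly unbounded, the following are equivalent.
\begin{enumerate}
\item $\cO_{T^*[1]E}$ and $\cO_{T^*[1]F}$ are connected by a zigzag of quasi-isomorphisms of dg Poisson $\RR$-algebras.
\item There are a diffeomorphism $\phi\colon M\to M'$ and a chain map $E\oplus E^*\to\phi^*(F\oplus F^*)$ inducing an isometric isomorphism on the cohomology of every fibre.
\item There are contractible dg vector bundles $K\to M$ and $K'\to M'$ such that $\cO_{T^*[1](E\oplus K)}$ and $\cO_{T^*[1](F\oplus K')}$ are isomorphic dg Poisson algebras.
\item There are a diffeomorphism $\phi\colon M\to M'$ and a $C^\infty(M)$-linear $\infty$-quasi-isomorphism of Poisson algebras $\cO_{T^*[1]E}\rightsquigarrow\cO_{T^*[1]\phi^*F}$.
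\end{enumerate}
\end{TheoremA}

This is a case of our main result, Theorem \ref{thm:main}, where the bracket has any degree and $E\oplus E^*$ is replaced by any complex with a nondegenerate pairing. Condition (2) is strictly weaker than the homotopy equivalence of $E$ and $\phi^*F$. The theorem of \cite{Campos} is recovered by keeping track of weights, and its converse takes the following form.

\begin{TheoremB}
Suppose that $\cO_{T^*[1]E}$ and $\cO_{T^*[1]F}$ are connected by a zigzag of $\infty$-quasi-isomorphisms of Poisson $\RR$-algebras, and that either
\begin{enumerate}
\item the zigzag preserves the weight, that is, the difference of the two components of the biweight, or
\item $E$ and $F$ are both non-positively graded, or both non-negatively graded.
\end{enumerate}
Then $E$ is homotopy equivalent to $\phi^*F$ for some diffeomorphism $\phi\colon M\to M'$. Statement (2) fails for every interval of degrees that contains both a positive and a negative integer.
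\end{TheoremB}

Non-positively graded bundles are those underlying $L_\infty$ algebroids. For them the Poisson algebra alone is therefore a complete invariant.

Invariance results in the direction of \cite{Campos} are available in much greater generality. Shifted polyvector fields are homotopy invariant in derived algebraic geometry \cite{CPTVV,Pridham}, and Seol \cite{Seol} proves that the cohomology of tensor fields is invariant under weak equivalences of dg manifolds of positive amplitude; see also \cite{CJ}. In the opposite direction, the closest results we know concern isomorphisms and ordinary vector bundles. Roytenberg \cite[Theorem 3.3]{Roytenberg} classifies symplectic $N$-manifolds of degree $2$ by pseudo-Euclidean bundles, and \cite{LZ,Z} recover a vector bundle from Lie and Poisson algebras attached to it. Isomorphism up to contractible factors appears as an equivalence relation in the work of Felder and Kazhdan \cite{FK} on the master equation.

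Most of our work goes into the implication from (1) to (2). Homotopical algebra only produces a morphism in the derived category of $C^\infty(M)$-modules. Over a general ring, quasi-isomorphic unbounded complexes of projective modules need not be homotopy equivalent, see \cite{Positselski}. In the Appendix we pass from derived morphisms to smooth bundle maps, using the finiteness principle of Fefferman and Luli \cite{FL} and Whitney's spectral theorem.

\medskip
\noindent\textbf{Notation and conventions}
Manifolds are connected, Hausdorff and second countable, and $R=C^\infty(M)$. A dg vector bundle $V$ is $\mathbb Z$-graded, has finite rank in each degree and has a differential of degree $+1$. We identify it with its complex of sections and write $V_x$ for its fibre at $x$. Algebras are unital, $\mathbb Z$-graded commutative dg $\RR$-algebras.

We fix $n\in\mathbb Z$. A \emph{Poisson algebra} is an algebra $A$ with a bracket of degree $-n$ that makes $A[n]$ a dg Lie algebra and satisfies the Leibniz rule. The algebras $\cO_{T^*[1]E}$ correspond to $n=2$.

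\section{Symplectic dg bundles and their Poisson algebras}

\noindent\textbf{Symplectic bundles}

\begin{Definition}
A \emph{symplectic bundle} is a dg vector bundle $V$ with perfect pairings $V^i\otimes V^{n-i}\to\RR$ such that
\[
\langle v,w\rangle=-(-1)^{(|v|-n)(|w|-n)}\langle w,v\rangle,\qquad
\langle dv,w\rangle+(-1)^{|v|-n}\langle v,dw\rangle=0 .
\]
A \emph{weak isometry} is a chain map $V\to W$ of symplectic bundles over $M$ such that $H(V_x)\to H(W_x)$ is an isomorphism preserving the pairings for every $x\in M$.
\end{Definition}

The pairing on $H(V_x)$ is again perfect. A chain map $f\colon V\to W$ has an adjoint chain map $f^\dagger\colon W\to V$, and homotopic maps have homotopic adjoints.

For a dg vector bundle $K$, let $K^\vee$ be its shifted dual, $(K^\vee)^i=(K^{n-i})^*$. Evaluation makes $\HH(K)=K\oplus K^\vee$ a symplectic bundle. A symplectic bundle is \emph{weighted} if it is given as a sum of two isotropic subcomplexes, said to have weights $1$ and $-1$. It is then $\HH(K)$, where $K$ is the part of weight $1$.

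The first part of the next lemma is standard.

\begin{Lemma}\label{lem:contractible}
Let $C$ be a dg vector bundle with acyclic fibres.
\begin{enumerate}
\item $C=L\oplus dL$ for a graded subbundle $L$ on which $d$ is injective. Hence $C$ is contractible, and a chain map of dg vector bundles that is a quasi-isomorphism on every fibre is a homotopy equivalence.
\item If $C$ is symplectic, then $L$ can be chosen isotropic, and $C$ has a connection preserving $L$, $d$ and the pairing.
\item If moreover $n$ is even, then $C\cong\HH(K)$ with $K$ contractible.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The ranks of $d^{i-1}$ and $d^i$ are lower semicontinuous and have constant sum, so they are constant. Take for $L$ a complement of $\ker d$. For the last assertion, apply this to the cone.

(2) We have $(dL)^\perp=\ker d=dL$. There is thus a unique $s\colon L\to dL$ with $\langle sl,l'\rangle=\langle l,l'\rangle$ for all $l,l'\in L$, and we replace $L$ by the isotropic subbundle $(1-\frac12s)L$. The form $\langle dl,l'\rangle$ on $L$ is perfect, and symmetric up to a sign depending only on the degrees. Choose a connection on $L$ preserving this form and transport it to $dL$ by $d$.

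(3) Let $L'$ and $L''$ be the parts of $L$ in degrees $<n/2$ and $\geq n/2$. Since $\langle dl,l'\rangle=0$ unless $|l|+|l'|=n-1$, the complementary subcomplexes $K=L'\oplus dL'$ and $L''\oplus dL''$ are isotropic.
\end{proof}

\noindent\textbf{The Poisson algebra of a symplectic bundle}

We use the construction of Rothstein and Roytenberg \cite{Rothstein,Roytenberg}. As a graded algebra,
\[
\cO(V)=\bigoplus_{k\geq0}\Gamma\big(\widehat S^k(V\oplus TM[-n])\big).
\]
The hat means that in a local frame we allow infinite sums of monomials of a given length and a given degree. It changes nothing when $V$ is bounded. For unbounded $V$ it ensures that the differential and the curvature of $V$ are elements of the algebra. There are finitely many generators in each degree, so each coefficient of a product or of a bracket is a finite sum. The same is true when the generators are replaced by elements of the same degrees and of uniformly bounded length. Derivations and substitutions defined on generators are applied term by term.

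Choose a connection $\nabla$ on $V$ preserving the degree and the pairing, and let $p_X$ be the generator corresponding to a vector field $X$. For $r,r'\in R$ and $v,w\in V$, set $\{r,r'\}=\{r,v\}=0$ and $\{v,w\}=\langle v,w\rangle$. Every endomorphism $\theta$ of $V$ that is skew for the pairing is then $\{q_\theta,-\}$ for a unique $q_\theta\in\widehat S^2V$. The other brackets and the differential are
\[
\{p_X,r\}=Xr,\qquad \{p_X,v\}=\nabla_Xv,\qquad
\{p_X,p_Y\}=p_{[X,Y]}+q_{\curv(X,Y)},\qquad d=\{q_d,-\}.
\]
In particular $dp_X=-q_{\nabla_Xd}$. Replacing $\nabla$ by $\nabla+\theta$ amounts to the change of generators $p_X\mapsto p_X+q_{\theta(X)}$. Hence an isomorphism of symplectic bundles induces an isomorphism of Poisson algebras.

We grade $\cO(V)$ by \emph{order}, giving $R$, $V$ and $p_X$ the orders $0$, $1$ and $2$. The differential preserves the order and the bracket lowers it by $2$. The projection $\epsilon\colon\cO(V)\to R$ to order zero is a morphism of algebras. If $V$ is weighted, then $\cO(V)$ is also graded by \emph{weight}, with $R$ and $p_X$ of weight $0$, and all its operations have weight $0$.

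\begin{Example}\label{ex:cotangent}
For $n=2$ and $V=\HH(E[-1])=E[-1]\oplus E^*[-1]$ we have $\cO(V)=\cO_{T^*[1]E}$. An element of biweight $(i,j)$ in the sense of \cite{Campos} has order $i+j$ and weight $j-i$.
\end{Example}

\noindent\textbf{Infinity morphisms}

Let $A$ and $B$ be Poisson algebras, and let $\cU_k\colon S^k(A[n+1])\to B[n+1]$, $k\geq1$, be maps of degree $0$. We encode them by their values on points. Let $\Lambda=\RR\oplus\m$ range over the finite dimensional graded commutative algebras with $\m$ a nilpotent ideal. For $a\in(A\otimes\m)^{n+1}$ and $u\in A\otimes\Lambda$, put
\[
\cU(a)=\sum_{k\geq1}\frac{\cU_k(a,\dots,a)}{k!},\qquad
D_a\cU(u)=\sum_{k\geq0}\frac{\cU_{k+1}(a,\dots,a,u)}{k!},\qquad
\kappa(a)=da+\tfrac12\{a,a\}.
\]
Thus $D_a\cU$ is the derivative of $\cU$ at $a$, and the $\cU_k$ are recovered from $\cU$ by polarisation.

\begin{Definition}
The family $\cU$ is an \emph{$\infty$-morphism} $A\rightsquigarrow B$ if, for all $\Lambda$ and $a$, the map $D_a\cU$ is unital and multiplicative and $D_a\cU(\kappa(a))=\kappa(\cU(a))$. It is an \emph{$\infty$-quasi-isomorphism} if in addition $\cU_1$ is a quasi-isomorphism.
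\end{Definition}

The equation on $\kappa$ says that $\cU$ is an $L_\infty$ morphism. Multiplicativity is the compatibility with the product required by Bandiera, Chen, Sti\'enon and Xu \cite[Section 2.2]{BCSX}, whose notion is the one adopted in \cite{Campos}. Nonlinear maps with multiplicative derivatives were introduced by Voronov \cite{Voronov}.

By the chain rule, $\infty$-morphisms compose. The map $\cU_1$ is a morphism of algebras, and it preserves the bracket up to the homotopy $\cU_2$, which is a biderivation along $\cU_1$. If $A$ and $B$ contain $R$ and every $D_a\cU$ fixes $R$, then all the $\cU_k$ are $R$-multilinear, and we call $\cU$ \emph{$R$-linear}.

\section{Proof of the main result}

\begin{Theorem}\label{thm:main}
Let $V\to M$ and $W\to M'$ be symplectic bundles. The following are equivalent.
\begin{itemize}
\item[(a)] $\cO(V)$ and $\cO(W)$ are connected by a zigzag of $\infty$-quasi-isomorphisms of Poisson algebras.
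\item[(b)] They are connected by a zigzag of strict quasi-isomorphisms of Poisson algebras.
\item[(c)] There are a diffeomorphism $\phi\colon M\to M'$ and a weak isometry $f\colon V\to\phi^*W$.
\item[(d)] There are a diffeomorphism $\phi\colon M\to M'$, contractible symplectic bundles $C$ and $C'$, and an isomorphism of symplectic bundles $V\oplus C\cong\phi^*W\oplus C'$.
\item[(e)] There are a diffeomorphism $\phi\colon M\to M'$ and an $R$-linear $\infty$-quasi-isomorphism $\cU\colon\cO(V)\rightsquigarrow\cO(\phi^*W)$ such that $\cU_k$ lowers the order by $2k-2$.
\end{itemize}
Given $\phi$ and $f$ as in (c), the same $\phi$ works in (d) and (e). If $f^\dagger f$ is homotopic to the identity, one can arrange that $\cU_1|_V=f$.

For weighted $V$ and $W$, all of this remains true when every algebra, bundle and map is required to be compatible with a weight grading.
\end{Theorem}

Clearly (b) and (e) each imply (a). The next three subsections prove that (c) implies (d), that (d) implies (b) and (e), and that (a) implies (c). In the weighted case one makes every choice homogeneous for the weight, and the proofs are otherwise the same.

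\subsection{From weak isometries to stable isomorphisms}

A weak isometry satisfies a condition at each point separately. We first turn these conditions into a global one.

\begin{Lemma}\label{lem:small}
Let $e$ be a chain endomorphism of a dg vector bundle $V$ that vanishes on every $H(V_x)$. Fix Euclidean metrics on the $V^i$ and continuous functions $\delta_i>0$ on $M$. Then $e$ is homotopic to a map whose operator norm on $V^i$ is everywhere less than $\delta_i$, for all $i$.
\end{Lemma}

\begin{proof}
Fix $i$ and $x$. On $V_x$ we have the Hodge decomposition $1=\varpi+ds+sd$ into three orthogonal projections, where $s$ is the pseudo-inverse of $d$ and $d\varpi=\varpi d=0$. The hypothesis says that $\varpi e\varpi=0$. Hence $h=se+\varpi es$ satisfies $dh=dse$ and $dh+hd=e$.

Let $h'$ agree with $h$ on $V_x^i\oplus V_x^{i+1}$ and vanish in other degrees. Then $e-[d,h']$ equals $dse$ in degree $i-1$, zero in degree $i$, $(1-ds)e$ in degree $i+1$, and $e$ elsewhere. So it satisfies the required bound in degree $i$, and its norm is at most that of $e$ in each degree.

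The bounds in the three degrees $i-1,i,i+1$ are open and convex conditions on $h'$. Extending $h'$ near each $x$ and using a partition of unity, we obtain a smooth homotopy, supported in degrees $i$ and $i+1$, that achieves the bound in degree $i$ and preserves the bounds already achieved. Do this for $i=0,1,-1,2,-2,\dots$. Only two steps contribute to each component of the total homotopy, so it is well defined.
\end{proof}

\begin{Proposition}\label{prop:stable}
Let $f\colon V\to W$ be a weak isometry over $M$.
\begin{enumerate}
\item There is a weak isometry $f'\colon V\to W$ such that $f'^\dagger f'$ is homotopic to $1$.
\item If $f^\dagger f$ is homotopic to $1$, there are contractible symplectic bundles $C,C'$ and an isomorphism of symplectic bundles $V\oplus C\to W\oplus C'$ whose component $V\to W$ is $f$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The self-adjoint map $e=f^\dagger f-1$ vanishes on every $H(V_x)$. By Lemma \ref{lem:small} with small enough $\delta_i$, it is homotopic to a map $e'$ such that both $e'$ and $e'^\dagger$ have norm less than $1$ in each degree. Then $e$ is also homotopic to $e''=\frac12(e'+e'^\dagger)$. The binomial series $t=(1+e'')^{-1/2}$ defines a smooth self-adjoint chain map, which induces the identity on each $H(V_x)$. For $f'=ft$, the map $f'^\dagger f'=t(1+e)t$ is homotopic to $t(1+e'')t=1$.

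(2) Let $j\colon V\to K$ be the inclusion into the cone of $\id_V$. The null-homotopic map $\frac12(1-f^\dagger f)$ factors as $uj$ for a chain map $u\colon K\to V$. Define $u^\vee\colon V\to K^\vee$ by $\langle u^\vee v,k\rangle=\langle v,uk\rangle$, and put
\[
C'=\HH(K),\qquad \iota=(f,j,u^\vee)\colon V\to W\oplus C'.
\]
Then
\[
\langle\iota v,\iota v'\rangle=\langle fv,fv'\rangle+\langle v,ujv'\rangle+\langle ujv,v'\rangle=\langle v,v'\rangle .
\]
Hence $W\oplus C'$ is the orthogonal sum of $\iota V$ and the symplectic bundle $C=(\iota V)^\perp$. As $\iota$ is a quasi-isomorphism on every fibre, $C$ is contractible by Lemma \ref{lem:contractible}.
\end{proof}

This proves that (c) implies (d).

\subsection{Adding a contractible bundle}

\begin{Proposition}\label{prop:add}
Let $V$ and $C$ be symplectic bundles over $M$, with $C$ contractible.
\begin{enumerate}
\item There are strict quasi-isomorphisms of Poisson algebras $\cO(V)\leftarrow A_\ev\to\cO(V\oplus C)$.
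\item There are $R$-linear $\infty$-quasi-isomorphisms
\[
\cI\colon\cO(V)\rightsquigarrow\cO(V\oplus C),\qquad \cP\colon\cO(V\oplus C)\rightsquigarrow\cO(V),
\]
whose $k$-th components lower the order by $2k-2$. In order one, $\cI_1$ is the inclusion of $V$ and $\cP_1$ is the projection to $V$.
\end{enumerate}
\end{Proposition}

The formula for $\cI$ is that of homotopy transfer, compare \cite[Section 2.3]{BCSX}. The map $\cP$ is an elimination of auxiliary fields in the sense of \cite{BBH}, and it plays the role of the sum over trees in \cite{Campos}.

\begin{proof}
Write $C=L\oplus dL$ with a connection as in Lemma \ref{lem:contractible}(2), and use the sum connection on $V\oplus C$. Grade $A=\cO(V\oplus C)=\bigoplus_kA_k$ by the number of factors from $C$. Since the differential of $C$ is parallel, $dp_X\in A_0$. Thus $d$ preserves each $A_k$, and $A_0=\cO(V)$ as a dg algebra. If $\rho\colon A\to A_0$ is the projection, the bracket of $\cO(V)$ is $\{u,u'\}_0=\rho\{u,u'\}$. The two brackets differ by terms containing the curvature of $C$.

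Let $h$ be the derivation of degree $-1$ that vanishes on $A_0$ and $L$ and sends $dl$ to $l$. Then $h^2=0$, and $[d,h]$ is multiplication by $k$ on $A_k$. Set $\eta=h/k$ on $A_k$ for $k>0$ and $\eta=0$ on $A_0$. We get
\begin{equation}\label{eq:contraction}
1-\rho=d\eta+\eta d,\qquad \eta^2=0,\qquad\rho\eta=0,\qquad \ker\eta=\ker h .
\end{equation}

\emph{The strict zigzag.} We have $\{A_k,A_l\}\subset A_{k+l-2}\oplus A_{k+l}\oplus A_{k+l+2}$, where the first summand only occurs if $k,l\geq1$. Hence $A_\ev=\bigoplus_kA_{2k}$ is a Poisson subalgebra, and $\bigoplus_{k>0}A_{2k}$ is a Poisson ideal in it with quotient $\cO(V)$. By \eqref{eq:contraction}, $A_k$ is acyclic for $k>0$. This proves (1).

\emph{The morphism $\cI$.} For $a\in(A_0\otimes\m)^{n+1}$, let $b=\cI(a)$ be the solution of
\[
b=a-\tfrac12\eta\{b,b\}.
\]
As $\m$ is nilpotent, this solution exists, is unique and is found by iteration. It lies in $A_\ev\otimes\m$ and satisfies $\rho b=a$ and $hb=0$. The derivative $w=D_a\cI(u)$ is the unique solution of $w=u-\eta\{b,w\}$. Put $d_b=d+\{b,-\}$. By \eqref{eq:contraction}, the equation for $w$ is equivalent to
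\[
\rho w=u,\qquad hw=0,\qquad hd_bw=0 .
\]
Therefore $D_a\cI$ is the inverse of the restriction of $\rho$ to $Z=\ker h\cap\ker[h,d_b]$. Both $h$ and $[h,d_b]$ are derivations, so $Z$ is closed under products and $D_a\cI$ is multiplicative.

For $r\in R$, the derivations $h$ and $\{r,-\}$ commute in the graded sense, as one checks on generators. So $hd_br=\pm\{hb,r\}=0$, which gives $r\in Z$ and $D_a\cI(r)=r$.

Finally, $\eta\kappa(b)=(b-a)+\frac12\eta\{b,b\}=0$, and $d_b\kappa(b)=0$ by the Bianchi identity. Thus $\kappa(b)\in Z$. Since $\rho$ is a Poisson morphism on $A_\ev$, it sends $\kappa(b)$ to $\kappa(a)$, computed in $\cO(V)$. Hence $D_a\cI(\kappa(a))=\kappa(b)$.

\emph{The morphism $\cP$.} Write $q_d=q_V+q_C$, with $q_V\in A_0$ and $q_C\in\widehat S^2(dL)$. For $a\in(A\otimes\m)^{n+1}$, put $\Theta=q_d+a$, so that $\kappa(a)=\frac12\{\Theta,\Theta\}$. Consider the substitutions $\sigma\colon A\otimes\Lambda\to A_0\otimes\Lambda$ that fix $A_0\otimes\Lambda$, kill $L$ and send $dL$ to $A_0\otimes\m$. Exactly one of them satisfies
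\begin{equation}\label{eq:critical}
\sigma(dl)=-\sigma\{a,l\}\qquad\text{for all }l\in L .
\end{equation}
Indeed, the right hand side is $R$-linear in $l$ because $\sigma(L)=0$. Iteration solves the equation uniquely in finitely many steps, and the lengths of the $\sigma(dl)$ stay bounded.

Equation \eqref{eq:critical} says that $\sigma\{\Theta,l\}=0$. Since $L$ is isotropic and preserved by $\nabla$, this means that
\begin{equation}\label{eq:stationary}
\sigma(\partial\Theta/\partial y_\alpha)=0
\end{equation}
for a local frame $(y_\alpha)$ of $dL$. We define
\[
\cP(a)=\sigma(\Theta)-q_V .
\]
By \eqref{eq:stationary} and the chain rule, the variation of $\sigma$ does not contribute to the derivative of $\cP$. So $D_a\cP=\sigma$, which is multiplicative and fixes $R$. In particular $\cP_1=\rho$.

To check the $L_\infty$ equation, let $J\subset\ker\sigma$ consist of the sums of monomials that contain a factor from $L$. By \eqref{eq:stationary} and Taylor's formula, we have locally
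\[
\Theta=\sigma(\Theta)+\Theta_1+\Theta_2,
\]
where $\Theta_1\in J$ and $\Theta_2$ is at least quadratic in the elements $y_\alpha-\sigma(y_\alpha)\in\ker\sigma$. The Leibniz rule gives $\sigma\{\Theta_2,-\}=0$. Moreover $\{J,J\}\subset J$ because $L$ is isotropic, and $\{A_0,J\}\subset J$ because $\nabla$ preserves $L$. For the same reason the curvature terms of $C$ lie in $J$, so $\sigma\{u,u'\}=\{u,u'\}_0$ for $u,u'\in A_0\otimes\Lambda$. It follows that
\[
D_a\cP(\kappa(a))=\tfrac12\sigma\{\Theta,\Theta\}=\tfrac12\{\sigma\Theta,\sigma\Theta\}_0=\kappa(\cP(a)).
\]

The first components of $\cI$ and $\cP$ are the inclusion of $A_0$ and $\rho$, which are quasi-isomorphisms. If $\Lambda$ has auxiliary gradings for which $a$ has order $2$ (and weight $0$), the formulas show that the same holds for $\cI(a)$ and $\cP(a)$. By polarisation, the $k$-th components lower the order by $2k-2$ (and preserve the weight).
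\end{proof}

Assume (d), and let $\Psi\colon\cO(V\oplus C)\to\cO(\phi^*W\oplus C')$ be the induced isomorphism. Part (1) of the proposition gives (b), and $\cU=\cP\circ\Psi\circ\cI$ gives (e). If $\Psi$ comes from Proposition \ref{prop:stable}(2), then $\cU_1|_V=f$.

\subsection{Recovering the bundle from the algebra}

Let $A=\cO(V)$ and $B=\cO(W)$ be connected by a zigzag as in (a), and let $\Phi\colon H^0(A)\to H^0(B)$ be the induced isomorphism of commutative $\RR$-algebras.

\begin{Lemma}\label{lem:base}
The maps $\epsilon\Phi\colon C^\infty(M)\to C^\infty(M')$ and $\epsilon\Phi^{-1}\colon C^\infty(M')\to C^\infty(M)$ are inverse to each other.
\end{Lemma}

\begin{proof}
The ring $H^0(B)$ is non-negatively graded by order, so the components of positive order of any unit are nilpotent. Every $r\in R$ is a linear combination of units, since $2r=(1+(r+1)^2)-(1+r^2)-1$. Hence $\Phi r-\epsilon\Phi r$ is nilpotent. Its image $r-\epsilon\Phi^{-1}\epsilon\Phi r$ under $\epsilon\Phi^{-1}$ is a nilpotent function, so it vanishes. The other composite is treated in the same way.
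\end{proof}

An isomorphism between the $\RR$-algebras of smooth functions on two manifolds is induced by a diffeomorphism. We may therefore assume that $M=M'$ and that both maps in Lemma \ref{lem:base} are the identity.

We recall some homotopical algebra, see \cite{Hinich}. A \emph{cell algebra} is an algebra that is free on a well-ordered set of generators, the differential of each generator involving only earlier ones. Cell modules are defined likewise. Every algebra or module has a \emph{cell resolution}, that is, a surjective quasi-isomorphism from a cell object. Maps out of cell objects lift along surjective quasi-isomorphisms. A map $Q\to A'$ out of a cell algebra lifts along any quasi-isomorphism to $A'$ up to a homotopy $Q\to A'[t,dt]$. For a cell module $N$, the functors $\Hom(N,-)$ and $N\otimes-$ preserve quasi-isomorphisms.

For a cell algebra $Q$ and a $Q$-module $X$, let
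\[
\Bi(Q,X)=\Hom_Q(\Omega_Q\otimes_Q\Omega_Q,X)
\]
be the complex of biderivations with values in $X$. The K\"ahler differentials $\Omega_Q$ form a cell module, so $\Bi(Q,-)$ preserves quasi-isomorphisms. In this subsection we multiply brackets $\{a,b\}$ and pairings $\langle a,b\rangle$ by $(-1)^{n|a|}$, which makes them cocycles of degree $-n$ for the Koszul sign rule. If $\alpha\colon Q\to A'$ is a quasi-isomorphism of algebras and $A'$ is Poisson, then $\{\alpha(-),\alpha(-)\}$ defines a class
\[
c(\alpha)\in H^{-n}\Bi(Q,A')\cong H^{-n}\Bi(Q,Q).
\]

\begin{Lemma}\label{lem:roof}
There are a cell resolution $\alpha\colon Q\to A$ and a quasi-isomorphism of algebras $\beta\colon Q\to B$ such that $c(\alpha)=c(\beta)$ and $H^0(\beta)H^0(\alpha)^{-1}=\Phi$.
\end{Lemma}

\begin{proof}
Let $\gamma\colon Q\to A'$ be a quasi-isomorphism of algebras and $\cU\colon A'\rightsquigarrow A''$ an $\infty$-quasi-isomorphism. The biderivation $\cU_2(\gamma(-),\gamma(-))$ shows that $c(\cU_1\gamma)=c(\gamma)$. Applying this to the two evaluations $A'[t,dt]\to A'$, we see that $c(\gamma)$ depends only on the homotopy class of $\gamma$. Now start from any cell resolution $\alpha$ and follow the zigzag, composing with the forward arrows and lifting up to homotopy along the backward ones.
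\end{proof}

The two augmentations $\epsilon\alpha$ and $\epsilon\beta$ of $Q$ need not be homotopic. The next proof avoids comparing them, except over $R\subset A$.

\begin{Proposition}\label{prop:derived}
There are a complex $P$ of free $R$-modules, a quasi-isomorphism $\pi\colon P\to V$ and a chain map $g\colon P\to W$, both $R$-linear, such that the pairings $\langle\pi(-),\pi(-)\rangle$ and $\langle g(-),g(-)\rangle$ are cohomologous in $\Hom_R(P\otimes_RP,R)$.
\end{Proposition}

\begin{proof}
Take $Q,\alpha,\beta$ from Lemma \ref{lem:roof}. Put $\chi=\epsilon\beta\colon Q\to R$ and $Q_0=\alpha^{-1}(R)$. The map $\alpha\colon Q_0\to R$ is surjective with acyclic kernel. Choose a cell resolution $T_0\to R$ concentrated in degrees $\leq0$, and lift it to $\tau\colon T_0\to Q_0$. Both $\alpha\tau$ and $\chi\tau$ factor through $H^0(T_0)=R$, where they agree because $\epsilon\Phi$ is the identity on $R$. Thus $\chi\tau=\alpha\tau$. In particular $\chi\colon Q_0\to R$ is a surjective quasi-isomorphism.

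Consider the $T_0$-module
\[
Y=\alpha^{-1}(R\oplus V)\cap\ker\chi .
\]
Let $\pi\colon Y\to V$ and $g\colon Y\to W$ be the components of order one of $\alpha$ and $\beta$. They are $T_0$-linear, where $T_0$ acts on $V$ and $W$ through $R$. For $g$, this uses that $\beta(Y)$ has no component of order zero. Since $\chi(Q_0)=R$, the map $\pi$ is surjective. Its kernel $Q_0\cap\ker\chi$ is acyclic, so $\pi$ is a quasi-isomorphism.

Choose a cell resolution $N\to Y$ over $T_0$ and put $P=R\otimes_{T_0}N$. Then $N\to P$ is a quasi-isomorphism. Hence $\pi$ and $g$ induce a quasi-isomorphism $P\to V$ and a chain map $P\to W$. The two pairings pull back to cocycles
\[
\omega_V,\ \omega_W\in\Hom_{T_0}(N\otimes_{T_0}N,R)=\Hom_R(P\otimes_RP,R).
\]

To compare them, let $T=S_{T_0}(N)$. This is a cell algebra, and $N\to Y\subset Q$ extends $\tau$ to a morphism $\tau\colon T\to Q$. Lift $\omega_V$ along $T_0\to R$ to a cocycle $N\otimes_{T_0}N\to T_0$. Extend the lift to a cocycle $b_0\in\Bi(T,T)$ that vanishes when either argument lies in $T_0$. We have
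\[
\alpha\tau\, b_0=\{\alpha\tau(-),\alpha\tau(-)\}.
\]
Indeed, both sides are biderivations, and they agree on generators because $\alpha\tau(T_0)\subset R$, $\alpha\tau(N)\subset R\oplus V$ and $\{R,R\oplus V\}=0$.

Let $b\in\Bi(Q,Q)$ represent $c(\alpha)=c(\beta)$. The cocycles $\tau b_0$ and $b(\tau(-),\tau(-))$ of $\Bi(T,Q)$ become cohomologous after composition with the quasi-isomorphism $\alpha$, so they are cohomologous. Composing with $\epsilon\beta$, we find that
\[
\chi\tau\, b_0\qquad\text{and}\qquad\epsilon\{\beta\tau(-),\beta\tau(-)\}
\]
are cohomologous in $\Bi(T,R)$, where $T$ acts on $R$ through $\chi\tau$. Since $\chi\tau(N)=0$, restriction to $N\otimes N$ is a chain map $\Bi(T,R)\to\Hom_{T_0}(N\otimes_{T_0}N,R)$. It sends the first cocycle to $\omega_V$, as $\chi\tau=\alpha\tau$ on $T_0$. It sends the second to $\omega_W$, because the order zero part of the bracket of two elements of $\ker\epsilon$ is the pairing of their parts of order one.
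\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:realise}, each $\pi_x\colon P_x\to V_x$ is a quasi-isomorphism, and there is a chain map of bundles $f\colon V\to W$ with $H(f_x)=H(g_x)H(\pi_x)^{-1}$ for all $x$. In the weighted case we apply that theorem in each weight. By Proposition \ref{prop:derived}, $H(f_x)$ preserves the pairings. These are perfect, so $H(f_x)$ is injective.

By Lemma \ref{lem:base}, the reversed zigzag gives the same identification of the bases. The same argument therefore yields injections $H^i(W_x)\to H^i(V_x)$. These spaces are finite dimensional, so $H(f_x)$ is bijective. Thus (a) implies (c).
\end{proof}

\subsection{Remarks about the hypotheses}

Campos \cite[Section 2]{Campos} distinguishes homotopy equivalences of dg vector bundles from quasi-isomorphisms on sections. The two define the same equivalence relation, even for unbounded bundles and for zigzags through arbitrary modules.

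\begin{Corollary}
Two dg vector bundles over $M$ that are isomorphic in the derived category of $C^\infty(M)$-modules are homotopy equivalent.
\end{Corollary}

\begin{proof}
A cell resolution of one of them admits quasi-isomorphisms $\pi$ and $g$ to both. By Theorem \ref{thm:realise}, all $\pi_x$ and $g_x$ are quasi-isomorphisms, and hence so are the fibres of the map $f$ given by that theorem. Apply Lemma \ref{lem:contractible}(1).
\end{proof}

The $\infty$-morphism in (e) cannot in general be chosen strict.

\begin{Example}
Let $M=S^2$, let $E=0$ and let $F$ be the contractible complex $TS^2\xrightarrow{\id}TS^2$ in degrees $-1$ and $0$. Suppose that $u\colon\cO_{T^*[1]E}\to\cO_{T^*[1]F}$ is a strict $R$-linear Poisson morphism preserving the biweight. Then $X\mapsto\{u(p_X),-\}$ is a flat connection on $F^0=TS^2$, which is impossible. A strict morphism in the other direction that preserves the biweight would kill $F$ and $F^*$, and so could not preserve their bracket.

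The global formulas of \cite[Section 2.2]{Campos} give a strict morphism when the homotopy on $E$ vanishes. The example shows that they need a correction by curvature terms. These terms are supplied by the morphism $\cI$ of Proposition \ref{prop:add}.
\end{Example}

\section{Applications}

\subsection{Shifted cotangent bundles}

In this subsection $n=2$, $V=\HH(E[-1])$ and $W=\HH(F[-1])$.

\begin{proof}[Proof of Theorem A]
Conditions (1) and (2) are (b) and (c) of Theorem \ref{thm:main}. Condition (d) implies (3) by Lemma \ref{lem:contractible}(3), and (e) implies (4). Each of (3) and (4) implies (a), the former by Proposition \ref{prop:add}.
\end{proof}

If $f\colon E\to F$ and $g\colon F\to E$ are homotopy inverse, then $f\oplus g^*$ is a weak isometry preserving the weight, and $(f\oplus g^*)^\dagger(f\oplus g^*)=gf\oplus(gf)^*$ is homotopic to $1$. Theorem \ref{thm:main} gives an $R$-linear $\infty$-quasi-isomorphism whose first component extends $f\oplus g^*$. By Example \ref{ex:cotangent}, its $k$-th component has biweight $(1-k,1-k)$. This is the main theorem of \cite{Campos}.

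\begin{proof}[Proof of Theorem B]
By Theorem \ref{thm:main} we may assume that $M=M'$ and that there is a weak isometry $f\colon E\oplus E^*\to F\oplus F^*$, where we omit the common shift. In case (1) we can take $f$ to preserve the weight. It then restricts to a map $E\to F$ that is a quasi-isomorphism on every fibre, and Lemma \ref{lem:contractible}(1) applies.

In case (2), passing to duals if necessary, assume that $E$ and $F$ are non-positively graded. A Euclidean metric on $F^0$ gives a map $\gamma\colon(F^0)^*\to F^0$. For degree reasons, its extension by zero is a chain map $F^*\to F$. Consider the composite
\[
u\colon E\xrightarrow{\ f|_E\ }F\oplus F^*\xrightarrow{\ (1,\gamma)\ }F .
\]
The duals vanish in negative degrees, so $H^i(u_x)=H^i(f_x)$ is an isomorphism for $i<0$.

In degree zero, $H^0(F_x^*)$ is a subspace of $(F^0_x)^*$. The kernel of $(1,\gamma)$ on $H^0(F_x)\oplus H^0(F_x^*)$ consists of the elements $z=(-[\gamma\lambda],\lambda)$, and $\langle z,z\rangle=-2\lambda(\gamma\lambda)$. This kernel is therefore negative definite, and it meets the isotropic subspace $f(H^0(E_x))$ only in zero. Thus $H^0(u_x)$ is injective. Since $H^0(f_x)$ is an isomorphism, $2\dim H^0(E_x)=2\dim H^0(F_x)$, so $H^0(u_x)$ is bijective. By Lemma \ref{lem:contractible}(1), $u$ is a homotopy equivalence.

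Finally, an interval containing a positive and a negative integer contains $1$ and $-1$. The trivial line bundle in degree $1$ and its dual are not homotopy equivalent, but their Poisson algebras are isomorphic.
\end{proof}

\subsection{Solutions of the master equation}

For any $n$, call a \emph{deformation} of a symplectic bundle $V$ a formal sum $\Theta=q_d+\Theta_3+\Theta_4+\cdots$ with $\{\Theta,\Theta\}=0$, where $\Theta_k\in\cO(V)$ has degree $n+1$ and order $k$. For $n=2$ and $V$ concentrated in degree $1$, these are the Courant algebroid structures on $V$ \cite{Roytenberg}. The following is an analogue of the transfer of $L_\infty$ algebroids in \cite{Campos}. It needs no Lagrangian splitting and no homotopy data.

\begin{Corollary}
If there is a weak isometry $V\to W$, then the deformations of $V$ and of $W$ are in bijection up to gauge equivalence.
\end{Corollary}

\begin{proof}
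Deformations correspond to Maurer--Cartan elements of the Lie algebra of formal sums of terms of order at least $3$. It is complete for the filtration whose $i$-th step consists of the terms of order at least $i+2$. The morphism $\cU$ of Theorem \ref{thm:main}(e) is compatible with these filtrations, and $\cU_1$ is a quasi-isomorphism on each step. By the Goldman--Millson theorem of \cite{DR}, such a morphism induces a bijection on gauge classes of Maurer--Cartan elements.
\end{proof}

\appendix

\section{Derived morphisms between dg vector bundles}

Write $\RR_x$ for the $R$-module given by evaluation at $x$, and $P_x=P\otimes_R\RR_x$. Let $J^k_x$ be the algebra of $k$-jets of functions at $x$.

\begin{Theorem}\label{thm:realise}
Let $V$ and $W$ be dg vector bundles over $M$ and let $P$ be a complex of projective $R$-modules. Let $\pi\colon P\to V$ be a quasi-isomorphism and $g\colon P\to W$ a chain map. Then every $\pi_x$ is a quasi-isomorphism, and there is a smooth chain map $f\colon V\to W$ such that $H(f_x)H(\pi_x)=H(g_x)$ for all $x\in M$.
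\end{Theorem}

If $V$ is bounded above and $P$ is a cell module, then $\pi$ is a homotopy equivalence and the theorem is immediate. It is also immediate when $M$ is a point, so we assume $m=\dim M\geq1$. We use the following four results.

\begin{itemize}
\item[(T)] \emph{Tougeron's lemma} \cite[Lemme V.2.4]{Tougeron}. Let $Z\subset M$ be closed, and let $\mathfrak n_Z\subset R$ be the ideal of functions vanishing to infinite order on $Z$. Finitely many elements of $\mathfrak n_Z$ can be written as $\psi\varphi_i$, with $\psi,\varphi_i\in\mathfrak n_Z$ and $\psi>0$ outside $Z$.
\item[(N)] \emph{Neeman's theorem} \cite[Theorem 8.6]{Neeman}, see also \cite{BG}. Over any ring, an acyclic complex of projective modules whose modules of cocycles are flat is contractible.
\item[(F)] \emph{The finiteness principle} \cite[Theorem 1]{FL}. Given $k,m,r$, there is an integer $k^\#$ with the following property. Let $D\subset\RR^m$, and for each $x\in D$ let $\mathcal A_x$ be a coset of a submodule of $(J_x^k)^r$. Suppose that there is a constant $c$ such that, for every $S\subset D$ with at most $k^\#$ points, some map $\RR^m\to\RR^r$ of $C^{k+1}$-norm at most $c$ has its $k$-jet in $\mathcal A_x$ at all $x\in S$. Then some $C^k$ map has its $k$-jet in $\mathcal A_x$ at all $x\in D$.
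\item[(W)] \emph{Whitney's spectral theorem} \cite[Chapter II]{Malgrange}. Let $\mathcal B$ be a $C^k(M)$-module of $C^k$ sections of a vector bundle. If a $C^k$ section has at each point the $k$-jet of some element of $\mathcal B$, then it is a limit of elements of $\mathcal B$ for $C^k$ convergence on compact sets.
\end{itemize}

Statements (T) and (W) pass from open subsets of Euclidean space to manifolds by a tubular neighbourhood and by a partition of unity, respectively.

Let $G$ be the cone of $\pi$, an acyclic complex of projective modules. We first show that $G$ becomes contractible along suitable sequences of points. Call a sequence $(x_j)$ in $M$ \emph{sparse} if it is constant, or if it lies in a chart $\RR^m$ and satisfies $0<|x_{j+1}|\leq|x_j|/4$ for the maximum norm. Every sequence in a compact set has a sparse subsequence, and subsequences of sparse sequences are sparse.

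\begin{Lemma}\label{lem:sparse}
Let $(x_j)$ be sparse. Let $\ell$ be the ring of bounded real sequences, made into an $R$-algebra by $r\mapsto(r(x_j))_j$. Then $\ell$ has finite flat dimension over $R$, and $G\otimes_R\ell$ is a contractible complex of $\ell$-modules.
\end{Lemma}

\begin{proof}
Every $\mathfrak n_Z$ is a flat $R$-module. Indeed, in the notation of (T), a relation $\sum r_i\psi\varphi_i=0$ implies $\sum r_i\varphi_i=0$, which verifies the equational criterion for flatness.

Let $x$ be the limit of the sequence. By Borel's lemma, $R/\mathfrak n_{\{x\}}$ is the ring of formal power series in $m$ variables. It has global dimension $m$, and its flat dimension over $R$ is at most $1$. Hence every module killed by $\mathfrak n_{\{x\}}$ has finite flat dimension over $R$. This applies to $\ell$ if the sequence is constant. Otherwise it applies to $\ell/s$, where $s$ is the ideal of sequences that are $O(|x_j|^l)$ for every $l$.

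It remains to resolve $s$. The closed cubes $|y-x_j|\leq|x_j|/2$ are disjoint. Let $Z$ be the complement of the union of their interiors, and let $\mathcal D$ be the space of smooth functions on $\RR^m$ supported in $[-1,1]^m$. Rescaling each cube to $[-1,1]^m$ identifies $\mathfrak n_Z$ with the space of sequences $(\varphi_j)$ in $\mathcal D$ such that $\|\varphi_j\|_{C^k}=O(|x_j|^l)$ for all $k$ and $l$.

The Koszul complex of the coordinates $y_1,\dots,y_m$ acting on $\mathcal D$, augmented by evaluation at $0$, has a continuous $\RR$-linear contraction. It is obtained one variable at a time from the operators
\[
\varphi\longmapsto\big(\varphi-\theta(y_i)\,\varphi|_{y_i=0}\big)/y_i,
\]
where $\theta$ is supported in $[-1,1]$ and $\theta(0)=1$. Continuous operators preserve the decay conditions. Applying this complex to each term of a sequence therefore gives an exact complex
\[
0\to\mathfrak n_Z\otimes\textstyle\bigwedge^m\RR^m\to\dots\to\mathfrak n_Z\otimes\RR^m\to\mathfrak n_Z\to s\to0,
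\]
whose differentials are $R$-linear. So $s$, and hence $\ell$, has finite flat dimension.

By induction on the flat dimension, $G\otimes_RX$ is acyclic for every module $X$ of finite flat dimension, and in particular for $X=\ell$. An ideal $(a_1,\dots,a_r)$ of $\ell$ is generated by $\sum|a_i|$, whose annihilator is generated by an idempotent. So finitely generated ideals of $\ell$ are projective, and submodules of flat $\ell$-modules are flat. Now (N) applies to $G\otimes_R\ell$.
\end{proof}

\begin{Lemma}\label{lem:hom}
Let $X$ be an $R$-module with a finite filtration, each of whose quotients is a module over some $R$-algebra $\ell$ as in Lemma \ref{lem:sparse}. Then
\[
\pi^*\colon\Hom_R(V,W\otimes_RX)\to\Hom_R(P,W\otimes_RX)
\]
is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
We must show that $\Hom_R(G,W\otimes_RX)$ is acyclic. This complex is an exact functor of $X$, so we may assume that $X$ is an $\ell$-module. It is then $\Hom_\ell(G\otimes_R\ell,W\otimes_RX)$, which is contractible.
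\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realise}]
The module $\RR_x$ is a quotient of the algebra $\ell$ of the constant sequence at $x$. Hence $G_x$ is contractible and $\pi_x$ is a quasi-isomorphism.

\emph{Step 1: prescribing the jets of $f$.} Lemma \ref{lem:hom} applies to $X=J^k_x$. So there are chain maps $\varphi\colon V\to W\otimes_RJ^k_x$ with $\varphi\pi$ homotopic to $g\otimes1$, and they form a single homotopy class. Consider the vector bundle of finite rank
\[
\mathcal H_k=\bigoplus_{|i|\leq k}\Hom(V^i,W^i).
\]
Let $\mathcal A^k_x\subset\Gamma(\mathcal H_k)\otimes_RJ^k_x$ be the set of truncations of these maps $\varphi$ to the degrees $|i|\leq k$. Let $\mathcal B_k\subset\Gamma(\mathcal H_k)$ be the submodule of truncations of the null-homotopic maps $V\to W$. Every jet of a homotopy is the jet of a smooth homotopy, so $\mathcal A_x^k$ is a coset of the module of $k$-jets at $x$ of elements of $\mathcal B_k$.

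Call a $C^k$ section of $\mathcal H_k$ a \emph{$k$-solution on $S$} if its $k$-jet lies in $\mathcal A^k_x$ at all $x\in S$. The truncation of a $(k+1)$-solution is a $k$-solution.

\emph{Step 2: there is a $k$-solution on $M$ for every $k$.} Since the $\mathcal A_x^k$ are cosets of submodules, solutions can be glued by a partition of unity. It suffices to find one on the closed unit ball $D$ of a chart $\RR^m$, over which we trivialise $\mathcal H_k$. Let $\|\cdot\|$ be the $C^{k+1}$-norm on $2D$. By (F) and a cut-off, it is enough to show that the sets $S\subset D$ with at most $k^\#$ points admit smooth $k$-solutions of uniformly bounded norm.

Suppose not. Then there are such sets $S_j$ for which the infimum of the norms of the smooth $k$-solutions on $S_j$ tends to infinity. Put
\[
X_j=\bigoplus_{x\in S_j}J^k_x .
\]
This is a quotient of $R$ of bounded dimension, and we give it the quotient norm induced by $\|\cdot\|$. Each $r\in R$ acts on the $X_j$ with norm bounded independently of $j$.

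After passing to a subsequence, the $X_j$ have a common dimension $\nu$. Choose composition series $0=X_j^0\subset\dots\subset X_j^\nu=X_j$, with $X_j^i/X_j^{i-1}\cong\RR_{x_{i,j}}$ and $x_{i,j}\in D$. After passing to a further subsequence, each of the $\nu$ sequences $(x_{i,j})_j$ is sparse.

Let $X$ be the $R$-module of bounded sequences $(\xi_j)$ with $\xi_j\in X_j$, filtered by the conditions $\xi_j\in X^i_j$. The $i$-th quotient is the module of bounded sequences in the normed lines $X_j^i/X_j^{i-1}$. It is thus isomorphic to the algebra $\ell$ of the sequence $(x_{i,j})_j$. The sequence $\mathbf 1=(1,1,\dots)$ belongs to $X$. By Lemma \ref{lem:hom}, there is a chain map $\varphi\colon V\to W\otimes_RX$ with $\varphi\pi$ homotopic to $g\otimes\mathbf 1$.

The truncation of $\varphi$ is an element of $\Gamma(\mathcal H_k)\otimes_RX$, hence a finite sum $\sum_a\zeta_a\otimes\xi_a$. For $x\in S_j$, the projection $X\to J^k_x$ sends it into $\mathcal A^k_x$. Lift the components $\xi_{a,j}\in X_j$ to functions $r_{a,j}$ of uniformly bounded norm. The sections $\sum_ar_{a,j}\zeta_a$ are then $k$-solutions on $S_j$ of uniformly bounded norm, a contradiction.

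\emph{Step 3: passing to the limit.} Let $u_k$ be a $k$-solution on $M$, and let $\bar u_{k+1}$ be the truncation of $u_{k+1}$ to $\mathcal H_k$. At every point, $\bar u_{k+1}-u_k$ has the $k$-jet of an element of $\mathcal B_k$. By (W) it is a $C^k$ limit of elements of $C^k(M)\cdot\mathcal B_k$, and hence of elements of $\mathcal B_k$.

Every element of $\mathcal B_k$ lifts to $\mathcal B_{k+1}$, and subtracting the lift from $u_{k+1}$ gives another $(k+1)$-solution. By induction we can therefore arrange that
\[
\|\bar u_{k+1}-u_k\|_{C^k(M_k)}\leq2^{-k},
\]
where $(M_k)$ is an exhaustion of $M$ by compact sets and the norms are defined by fixed metrics and connections. For each $i$, the components of degree $i$ of the $u_k$ then converge to a smooth bundle map $f^i\colon V^i\to W^i$.

For $k>|i|$ and $x\in M$, the value $u_k(x)$ agrees in degrees $i-1,i,i+1$ with a chain map that induces $H(g_x)H(\pi_x)^{-1}$. Commuting with $d$ in these degrees and inducing a given map on $H^i$ are closed conditions. So $f$ is a chain map, and $H(f_x)=H(g_x)H(\pi_x)^{-1}$.
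\end{proof}

\end{document}
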